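\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\def\ot{\otimes}
\def\ZZ{\mathbb Z}
\def\Fscr{\mathcal F}
\def\Bscr{\mathcal B}
\def\Rscr{\mathcal R}

\title[Finitely presented Hopf algebras]{Finitely presented Hopf algebras need not have a bijective antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary field we construct Hopf algebras which are finitely presented as algebras and whose antipode is injective but not surjective, or surjective but not injective. They come from an embedding theorem: a Hopf algebra defined by finitely many generators and relations, together with their images under all powers of the antipode, is a Hopf subalgebra of a finitely presented one. The main step is to realise a given comodule, over a larger Hopf algebra, as the middle layer of a tensor product of two much smaller comodules.
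\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $k$ be a field.

The antipode $S$ of a Hopf algebra provides every finite dimensional comodule with a dual on one side. To have duals on both sides one needs $S$ to be bijective, and much of the theory is developed under this assumption. It is not automatic. Takeuchi showed that it fails for the free Hopf algebra $F_d$ on the $d\times d$ matrix coalgebra when $d\ge2$ \cite{takeuchi}, and that $S$ need not even be injective \cite{takeuchi2}. Schauenburg found a Hopf algebra whose antipode is surjective but not injective \cite{schauenburg}.

These examples are given by infinite presentations: each generator $h$ is accompanied by $S(h),S^2(h),\ldots$, and so is each relation. Finiteness conditions, on the other hand, tend to force bijectivity. For finite dimensional Hopf algebras this is due to Larson and Sweedler \cite{larson-sweedler}. For noetherian ones it was conjectured by Skryabin \cite{skryabin} and recently proved by Sciandra \cite{sciandra}. Homological criteria are given in \cite{lowy}.

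This leaves the question whether a finite presentation is enough. Here and below, \emph{finitely presented} means finitely presented as an algebra. The usual way to obtain such a Hopf algebra is to make the iterated duals of a generating comodule repeat, possibly up to conjugation by a grouplike element. But then the sequence of duals can also be continued backwards, and $S$ is bijective. In this paper we give a different way of producing all the iterated duals from finitely many relations. It works in one direction only, and so answers the question in the negative.

\subsection{Main results}
Our first result shows that bijectivity can fail in each of the three possible ways.

\begin{theorem}[Corollary \ref{cor:antipode}]\label{thm:A}
Over every field there are finitely presented Hopf algebras whose antipode is
\begin{enumerate}
\item injective but not surjective,
\item surjective but not injective,
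\item neither injective nor surjective.
\end{enumerate}
\end{theorem}

An explicit presentation for (1) is given in Appendix \ref{app}. The same example has the following property.

\begin{corollary}[Corollary \ref{cor:flat}]
There is a finitely presented Hopf algebra which is not faithfully flat over a Hopf subalgebra isomorphic to itself.
\end{corollary}

Theorem \ref{thm:A} follows from a general embedding theorem. We say that a Hopf algebra is \emph{finitely presented up to the antipode} if it has the form
\[
F_d/(C,S(C),S^2(C),\ldots)
\]
for a finite dimensional coideal $C\subset F_d$. Examples are $F_d$ itself and the Hopf envelope of any finitely presented bialgebra, such as Manin's universal Hopf algebra of a quadratic algebra \cite{manin}. We call a subalgebra $A\subset B$ \emph{split} if it is a direct summand of $B$ as an $A$-bimodule.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
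Let $T$ be a Hopf algebra which is finitely presented up to the antipode. Then $T$ is a split Hopf subalgebra of finitely presented Hopf algebras $H_0$ and $H_1$ such that
\begin{enumerate}
\item the antipode of $H_0$ is injective if that of $T$ is,
\item the antipode of $H_1$ is surjective.
\end{enumerate}
\end{theorem}

\subsection{Dilations}
We work with the matrices of coefficients of comodules. The \emph{dual} of an invertible matrix $u$ over an algebra is $u^*=(u^{-1})^{\mathsf T}$. Over a noncommutative algebra $u^*$ need not be invertible. We call $u$ \emph{admissible} if all its iterated duals exist.

The key technical result is the following.

\begin{theorem}[Corollary \ref{cor:split}]\label{thm:C}
Let $n\ge4$. There is an invertible scalar matrix $g$ with the following property. For every admissible matrix $w$ of size $(n-1)(n-3)$ over an algebra $A$, there are a split extension $A\subset G$ and admissible matrices $x,y,p,q$ over $G$, of sizes $n+1$, $n+1$, $2n$, $4n-2$, such that
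\begin{equation}\label{eq:intro}
g^{-1}(x\ot y)g=\begin{pmatrix}p&*&*\\0&w&*\\0&0&q\end{pmatrix}.
\end{equation}
\end{theorem}

The size of $w$ is quadratic in $n$, while the other four sizes are linear. For large $n$ there is therefore room in $w$ for copies of $x^*,y^*,p^*,q^*$. Suppose we impose \eqref{eq:intro} with such a $w$. If $x,y,p,q$ can be dualised $r$ times, then by \eqref{eq:intro} so can $w$, and hence $x,y,p,q$ can be dualised $r+1$ times. Thus finitely many relations produce all the duals. Theorem \ref{thm:C} is used to show that this self-referential presentation does not collapse.

\subsection{Relation with other work}
Presenting a Hopf algebra by comodules and morphisms between their tensor products is standard Tannakian practice, see \cite{manin,pareigis}. We prove Theorem \ref{thm:C} with Bergman's diamond lemma \cite{bergman}. The rewriting rules which express duality are those of the known basis of $F_d$ \cite{nichols}, see also \cite{chirvasitu}. Block triangular versions of them occur in \cite{schauenburg}.

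We organise the morphisms into rising and falling ones, with identities for composing a rising morphism with a falling one. A triangular structure of this kind is used by Raedschelders and Van den Bergh \cite[\S3]{rvdb} for the Manin Hopf algebra of a Koszul Artin-Schelter regular algebra, whose antipode is bijective. Our Lemma \ref{lem:compose} is a non-periodic analogue of their relations in dimension three.

The grouplike element $t$ in \S\ref{sec:fp} plays the role of a stable letter \cite{hnn}. Theorem \ref{thm:B} is in the spirit of Higman's embedding theorem \cite{higman}, but it only treats the infinite families of relations produced by the antipode. We make no claim about arbitrary recursively presented Hopf algebras.

\section{Preliminaries}

\subsection{Notation and conventions}\label{sec:notation}
Algebras are associative and unital over $k$. A \emph{scalar} matrix is a matrix over $k$. For matrices $u,v$ over an algebra, $u\oplus v$ is the block diagonal sum and
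\[
(u\ot v)_{(i,i'),(s,s')}=u_{is}v_{i's'}.
\]
If $A\subset B$ is split, then a matrix over $A$ which is invertible over $B$ is invertible over $A$. This is seen by applying a bimodule projection $B\to A$ to its inverse.

The coproduct of two algebras is denoted by $A\sqcup B$. The kernel of the counit of a Hopf algebra $A$ is denoted by $A^+$. If $A,B$ are Hopf algebras then so is $A\sqcup B$, and it is the direct sum of $k$ and the alternating tensor products of $A^+$ and $B^+$. Hence its antipode is injective if those of $A$ and $B$ are.

\subsection{Admissible matrices}
Put $u^{(0)}=u$ and $u^{(r+1)}=(u^{(r)})^*$, as long as this makes sense. The dual is characterised by the equations
\begin{equation}\label{eq:dual}
\sum_s u_{is}u^*_{i's}=\delta_{ii'},\qquad \sum_i u^*_{is}u_{is'}=\delta_{ss'}.
\end{equation}
We call $u$ \emph{$r$-admissible} if $u^{(0)},\ldots,u^{(r-1)}$ are defined and invertible. Thus admissible means $r$-admissible for all $r$. These properties are preserved by algebra morphisms.

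\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item The $r$-admissible matrices are closed under $\ot$ and under conjugation by invertible scalar matrices. The matrix $u\oplus v$ is $r$-admissible if and only if $u$ and $v$ are.
\item Let $m=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d$ square. If two of $m,a,d$ are $r$-admissible then so is the third. In that case the matrices $m^{(0)},\ldots,m^{(r)}$ are alternately upper and lower block triangular, and $m^{(i)}$ has diagonal blocks $a^{(i)},d^{(i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u,v$ are invertible then so is $u\ot v=(u\ot1)(1\ot v)$, and its dual is conjugate to $v^*\ot u^*$ by the flip. We also have $(u\oplus v)^*=u^*\oplus v^*$, and $(gug^{-1})^*=g^*u^*(g^*)^{-1}$ for scalar $g$. So (1) follows by induction on $r$.

For (2), the factorisation
\[
m=\begin{pmatrix}1&0\\0&d\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&1\end{pmatrix}
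\]
settles the case $r=1$. It also shows that $m^*$ is lower block triangular with diagonal blocks $a^*,d^*$. After exchanging the two blocks we may continue by induction.
\end{proof}

A matrix $u$ over a Hopf algebra is \emph{multiplicative} if $\Delta(u_{is})=\sum_l u_{il}\ot u_{ls}$ and $\varepsilon(u_{is})=\delta_{is}$. Then $u^*=S(u)^{\mathsf T}$ is again multiplicative, so $u$ is admissible.

\subsection{Hopf algebras presented by matrices}
Consider a set of \emph{letters}, each standing for a square matrix of a given size. A \emph{term} is an expression built from the letters and the $1\times1$ matrix $1$ by means of $\oplus$, $\ot$ and $(-)^*$. We allow two kinds of relations between terms:
\begin{enumerate}
\item[(I)] $Ef=fE_1$, for a given scalar matrix $f$;
\item[(II)] $g^{-1}Eg$ is upper block triangular with diagonal blocks $E_1,\ldots,E_l$, for a given invertible scalar matrix $g$.
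\end{enumerate}
We write $\langle\text{letters}\mid\text{relations}\rangle$ for the universal algebra in which the letters are admissible matrices satisfying the relations. It is generated by the entries of all iterated duals of the letters. For example, $F_d=\langle u\mid\ \rangle$ with $u$ of size $d$.

\begin{lemma}\label{lem:hopf}
The algebra $A=\langle\text{letters}\mid\text{relations}\rangle$ is a Hopf algebra in which every term is a multiplicative matrix.
\end{lemma}
\begin{proof}
Regard (I) and (II) as conditions on a tuple of invertible matrices $(E,E_1,\ldots)$. They are $k$-linear in the entries and hold for identity matrices. They are preserved by componentwise products and inverses.

Let $u_{[1]},u_{[2]}$ be the two copies in $A\ot A$ of a matrix $u$ over $A$. The entries of the first copy commute with those of the second. Hence $u\mapsto u_{[1]}u_{[2]}$ commutes with $\oplus$, $\ot$ and $(-)^*$. Applied to the letters, it therefore gives admissible matrices satisfying the relations. This defines $\Delta$, and identity matrices define $\varepsilon$.

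For admissible $u$, let $\bar u$ be $u^{-1}$ regarded as a matrix over $A^{\mathrm{op}}$. Then $\bar u\ot\bar v=\overline{u\ot v}$. Transposition is an anti-isomorphism between the matrix rings over $A$ and $A^{\mathrm{op}}$. So $\bar u=(u^*)^{\mathsf T}$ is invertible over $A^{\mathrm{op}}$, with $\bar u^{\,*}=\overline{u^*}$. Thus $u\mapsto\bar u$ also commutes with the three operations, and defines an algebra morphism $S:A\to A^{\mathrm{op}}$ with $S(E)=E^{-1}$ for every term $E$. The Hopf algebra axioms hold on the generators, and hence on $A$.
\end{proof}

\begin{lemma}\label{lem:pres}
If $T$ is finitely presented up to the antipode, then $T\cong\langle u_1,\ldots,u_l\mid\Rscr\rangle$, where $\Rscr$ is a finite set of relations of type (I) in which $(-)^*$ does not occur.
\end{lemma}
\begin{proof}
Let $T=F_d/(C,S(C),\ldots)$ with $F_d=\langle u\mid\ \rangle$. Choose a finite direct sum $E$ of tensor products of $u^{(0)},\ldots,u^{(R)}$ whose entries span a space containing $C$, and let $e$ be its size. The entries of $E$ define a coalgebra map from the dual of $M_e(k)$ to $F_d$. The preimage of $C$ is a coideal, so its annihilator is a unital subalgebra $\mathfrak a\subset M_e(k)$.

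An algebra morphism $\theta:F_d\to A$ kills $C$ if and only if $\theta(E)\in\mathfrak a\ot A$. This holds if and only if left multiplication by $\theta(E)$ preserves $\mathfrak a\ot A$. Write $f$ for the inclusion of $\mathfrak a$ in $M_e(k)=(k^e)^{\oplus e}$. The last condition says that $\theta(E)^{\oplus e}f=fv$ for a matrix $v$ over $A$, which is then unique.

Put $T'=\langle u,v\mid E^{\oplus e}f=fv\rangle$. The Hopf algebra morphism $F_d\to T'$ kills $C$, so it factors through $T$. Conversely, the matrix $v$ exists over $T$. It is multiplicative since $f$ is injective, and hence admissible. This gives an inverse $T'\to T$.

Finally, we replace $u^{(0)},\ldots,u^{(R)}$ by separate letters. For consecutive ones we impose the first equation of \eqref{eq:dual}, which is a relation of type (I).
\end{proof}

\subsection{The diamond lemma}
Let $\Fscr$ be a free algebra. Suppose its monomials carry a partial order which is compatible with concatenation and satisfies the descending chain condition. A \emph{rule} is an element of $\Fscr$ consisting of a \emph{leading monomial} plus a linear combination of smaller monomials.

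Fix a set of rules whose leading monomials are distinct and of length two. A monomial is \emph{reduced} if it has no leading monomial as a subword. For a monomial $\nu$, let $\Fscr_{<\nu}$ be the span of the elements $\mu\rho\mu'$, where $\mu,\mu'$ are monomials and $\rho$ is a rule whose leading monomial $\omega$ satisfies $\mu\omega\mu'<\nu$.

\begin{theorem}[{\cite[Theorem 1.2]{bergman}}]\label{thm:diamond}
Assume that $\rho_1c-a\rho_2\in\Fscr_{<abc}$ whenever $a,b,c$ are generators and $\rho_1,\rho_2$ are rules with leading monomials $ab$, $bc$. Then the reduced monomials form a basis for the quotient of $\Fscr$ by the ideal generated by the rules.
\end{theorem}

\section{Constructing the rising and falling maps}\label{sec:maps}

In this section we fix $n\ge4$ and write down the scalar data behind Theorem \ref{thm:C}. They are chosen so that their leading terms overlap as little as possible.

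\subsection{The index sets}
Put $I=\{0,\ldots,n\}$ and
\[
\Lambda=\{(a,b)\mid 2\le a\le n,\ 0\le b\le n-2\}\cup\{(1,0),(n,n-1)\}\subset I\times I.
\]
We single out $2n$ distinct elements of $\Lambda$:
\[
\alpha_0=(n,0),\qquad \beta_0=(1,0),\qquad \alpha_i=(i+1,i),\quad \beta_i=(i+1,i-1)\quad(1\le i\le n-1).
\]
Let $P$ be the set of these elements and put $W=\Lambda-P$. Then
\[
|P|=2n,\qquad |W|=(n-1)(n-3),\qquad |I\times I|-|\Lambda|=4n-2.
\]
The \emph{standard order} on $I$ is the usual one. The standard order on $\Lambda$ is a fixed total order whose smallest element is $\alpha_1$ and whose $n+1$ largest elements are
\[
\beta_0>\beta_1>\cdots>\beta_{n-1}>\alpha_0.
\]
Let $\Phi\subset I\times\Lambda\times I$ consist of the triples
\begin{equation}\label{eq:Phi}
\begin{aligned}
&(a,(a,b),b)&&\text{for }(a,b)\in\Lambda,\\
&(a,\alpha_a,n)&&\text{for }0\le a\le n-1,\\
&(0,\beta_b,b)&&\text{for }1\le b\le n-1.
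\end{aligned}
\end{equation}

\subsection{The maps}
For $j\in\ZZ$ put $I_j=\Lambda$ if $j\equiv1\pmod3$, and $I_j=I$ otherwise. Let $V_j$ be the vector space with basis $(v_i)_{i\in I_j}$. We call $j$ its \emph{level}. The \emph{rising maps} are
\[
c_j:k\to V_j\ot V_{j+3}\quad(j\in\ZZ),\qquad f_j:V_{j+1}\to V_j\ot V_{j+2}\quad(j\text{ even}),
\]
and the \emph{falling maps} are
\[
e_j:V_{j+3}\ot V_j\to k\quad(j\in\ZZ),\qquad h_j:V_{j+2}\ot V_j\to V_{j+1}\quad(j\text{ odd}).
\]
Here $c_j(1)=\sum_i v_i\ot v_i$ and $e_j(v_i\ot v_{i'})=\delta_{ii'}$. A matrix coefficient of $f_j$ or $h_j$ is labelled by three indices, of levels $j,j+1,j+2$. Arrange them so that their levels are congruent to $0,1,2$ modulo $3$. The coefficient is $1$ if the resulting triple is in $\Phi$, and $0$ otherwise.

\begin{lemma}\label{lem:compose}
\begin{enumerate}
\item For all $j$ we have $(1\ot e_j)(c_j\ot1)=1$ and $(e_j\ot1)(1\ot c_j)=1$.
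\item For even $j$ we have
\begin{align*}
(1\ot e_{j-1})(f_j\ot1)&=h_{j-1},&(1\ot h_{j+1})(c_j\ot1)&=f_j,\\
(e_j\ot1)(1\ot f_j)&=h_{j+1},&(h_{j-1}\ot1)(1\ot c_{j-1})&=f_j.
\end{align*}
\item We have $(f_j\ot1)c_{j+1}=(1\ot f_{j+2})c_j$ for even $j$, and $e_j(h_{j+2}\ot1)=e_{j+1}(1\ot h_j)$ for odd $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. Composing with $c$ or $e$ moves an index between source and target and changes its level by $3$. So in (2) and (3) the coefficients of both sides are given by the characteristic function of $\Phi$.
\end{proof}

The target of $f_j$ has even levels and the source of $h_j$ has odd levels. Hence (1) and (2) list all the ways in which the target of a rising map and the source of a falling map can overlap in one tensor factor.

\subsection{Leading pairs}\label{sec:leading}
The \emph{column order} on $I_j$ is the standard order if $j$ is even, and its reverse if $j$ is odd. The \emph{row order} on $I_j$ is the reverse of the column order. We extend the column order to products of the $I_j$ lexicographically from the left, and the row order lexicographically from the right.

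The \emph{leading pair} of a column of a rising map is the largest pair, in the column order, at which this column is non-zero. The leading pair of a row of a falling map is defined in the same way using the row order.

Transposing a map, reversing the tensor factors and adding $3$ to all levels exchanges rising and falling maps. It also exchanges the two orders, and so respects leading pairs. We refer to this operation as the \emph{reflection}.

\begin{lemma}\label{lem:leading}
The following statements hold for rising maps, and their reflections hold for falling maps.
\begin{enumerate}
\item The columns of each map are non-zero and have distinct leading pairs. Every entry of a leading pair whose level is congruent to $1$ modulo $3$ belongs to $P$.
\item Let $(s,s')$ and $(s',s'')$ be leading pairs of maps with targets $V_j\ot V_{j'}$ and $V_{j'}\ot V_{j''}$. Then these maps are $f_j$ and $f_{j+2}$, and $(s,s',s'')$ is determined by $j$.
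\end{enumerate}
\end{lemma}
\begin{proof}
The leading pair of $c_j$ is $(s,s)$, where $s$ is the standard maximum of $I_j$ for even $j$ and the standard minimum for odd $j$. From \eqref{eq:Phi} we read off the leading pairs of $f_j$:
\[
\begin{array}{c|l|l}
j\bmod 3&\text{column}&\text{leading pair}\\\hline
0&(a,b)\in\Lambda&(a,b)\\\hline
2&0\le a\le n-1&(n,\alpha_a)\\
 &a=n&(n-1,\alpha_{n-1})\\\hline
1&b=0&(\beta_0,1)\\
 &1\le b\le n-1&(\beta_b,0)\\
 &b=n&(\alpha_0,0)
\end{array}
\]
For the first line we use that the first coordinate of $\alpha_a$ exceeds $a$, and that the first coordinate of $\beta_b$ is positive. For the fifth line we use that $\beta_0,\ldots,\beta_b$ have second coordinate less than $b$. This proves (1).

In the table, no first entry of a leading pair is a standard minimum ($0$ or $\alpha_1$), and no second entry is a standard maximum ($n$ or $\beta_0$). Hence the leading pairs of $f_j$ overlap neither with that of $c_{j-3}$ on the left nor with that of $c_{j+2}$ on the right. The leading pairs of $c_j$ and $c_{j+3}$ do not overlap either, since $j$ and $j+3$ have opposite parity. For $f_j$ and $f_{j+2}$ the table gives exactly one overlap, namely
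\[
(n,n-1,\alpha_{n-1}),\qquad(n,\alpha_0,0),\qquad(\beta_0,1,0)
\]
for $j\equiv0,2,1\pmod 3$ respectively. This proves (2).
\end{proof}

\section{The universal dilation}

\subsection{Generators and relations}
Let $g$ be the scalar matrix whose columns are, in this order, the vectors $f_0(v_\lambda)$ for $\lambda\in P$, the vectors $f_0(v_\lambda)$ for $\lambda\in W$, and the vectors $v_a\ot v_b$ for $(a,b)\notin\Lambda$. Their leading pairs run through $I\times I$ exactly once, so $g$ is invertible.

To treat $H_0$ and $H_1$ together we fix $\kappa\in\{0,1\}$. Let $A\ne0$ be an algebra, and let $w$ be an admissible matrix over $A$ indexed by $W$.

\begin{definition}
The \emph{universal dilation} $G=G_\kappa(A,w)$ is obtained from $A$ by universally adjoining admissible matrices $x,y,p,q$ of sizes $n+1$, $n+1$, $2n$, $4n-2$ such that
\begin{equation}\label{eq:dilation}
g^{-1}(x^{(\kappa)}\ot y^{(\kappa)})g=\begin{pmatrix}p&*&*\\0&w&*\\0&0&q\end{pmatrix}.
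\end{equation}
No condition is imposed on the blocks marked $*$.
\end{definition}

We need a presentation of $G$ which is better suited to rewriting. Put $J=\ZZ_{\ge0}$ if $\kappa=0$, and $J=\ZZ_{\ge0}\cup\{-3,-1\}$ if $\kappa=1$. From now on we only use the rising and falling maps all of whose levels lie in $J$.

Choose a basis $\{1\}\cup\Bscr$ of $A$. For $j\in J$ let $z_j=(z^j_{is})$ be a square matrix indexed by $I_j$. Its entries are new symbols, with one exception. For $j=3r+1$ we prescribe two blocks with respect to $\Lambda=P\cup W$:
\begin{equation}\label{eq:blocks}
z_j=\begin{pmatrix}*&*\\0&w^{(r)}\end{pmatrix}\quad(j\text{ odd}),\qquad
z_j=\begin{pmatrix}*&0\\ *&w^{(r)}\end{pmatrix}\quad(j\text{ even}).
\end{equation}
Only the entries of the blocks marked $*$ are new symbols. The entries of $w^{(r)}$ are written as linear combinations of $\{1\}\cup\Bscr$. Let $\Fscr$ be the free algebra on $\Bscr$ and the symbols. The \emph{multiplication rules} are the elements of $\Fscr$ which express the product in $A$ of two elements of $\Bscr$ in the chosen basis.

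For a linear map $\phi:V_{j_1}\ot\cdots\ot V_{j_a}\to V_{l_1}\ot\cdots\ot V_{l_b}$, define a matrix over $\Fscr$ by
\[
[\phi]=(z_{l_1}\ot\cdots\ot z_{l_b})\phi-\phi(z_{j_1}\ot\cdots\ot z_{j_a}),
\]
where an empty tensor product is $1$. We have
\begin{equation}\label{eq:leibniz}
[\psi\phi]=[\psi]\phi+\psi[\phi],\qquad[\phi\ot1_{V_j}]=[\phi]\ot z_j,\qquad[1_{V_j}\ot\phi]=z_j\ot[\phi].
\end{equation}

\begin{lemma}\label{lem:Gpres}
The algebra $G$ is the quotient of $\Fscr$ by the multiplication rules and the entries of $[\phi]$, where $\phi$ runs through the rising and falling maps.
\end{lemma}
\begin{proof}
In this quotient, $[c_j]=0$ and $[e_j]=0$ say that $z_{j+3}=z_j^*$. So all $z_j$ are admissible. Put $x=z_{-3\kappa}$ and $y=z_{2-3\kappa}$. The relation $[f_0]=0$ says that $g^{-1}(z_0\ot z_2)g$ is upper block triangular with first block $z_1$. This gives \eqref{eq:dilation}, and $p,q$ are admissible by Lemma \ref{lem:adm}.

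Conversely, over $G$ let $m$ be the upper left block of \eqref{eq:dilation} indexed by $\Lambda$. By Lemma \ref{lem:adm} it is admissible, and its duals have the form \eqref{eq:blocks}. Send $z_{-3\kappa},z_1,z_{2-3\kappa}$ to $x,m,y$, and send the other $z_j$ to the appropriate duals. Then $[c_j]$, $[e_j]$ and $[f_0]$ vanish. By \eqref{eq:leibniz} and Lemma \ref{lem:compose}(2), so do $[h_1],[f_2],[h_3],\ldots$ in turn, and also $[h_{-1}]$ if $\kappa=1$. The two resulting morphisms are mutually inverse.
\end{proof}

\subsection{Confluence}
Two monomials of $\Fscr$ have the same \emph{shape} if they differ only in the row and column indices of their symbols. For distinct monomials we put $\mu<\nu$ in each of the following cases:
\begin{itemize}
\item $\mu$ contains fewer symbols than $\nu$;
\item they contain equally many symbols and $\mu$ is shorter;
\item they have the same shape, the sequence of column indices of $\mu$ is at most that of $\nu$ in the column order, and the sequence of row indices of $\mu$ is at most that of $\nu$ in the row order.
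\end{itemize}
This partial order is compatible with concatenation and satisfies the descending chain condition.

Let $\phi$ be a rising map with target $V_j\ot V_{j'}$. The \emph{expected term} of the entry of $[\phi]$ in row $(i,i')$ and column $\ell$ is $z^j_{is}z^{j'}_{i's'}$, where $(s,s')$ is the leading pair of column $\ell$ of $\phi$. For a falling map $\psi$, the expected terms of the entries of $-[\psi]$ are defined in the same way with rows and columns exchanged.

\begin{lemma}\label{lem:rules}
Each of these entries is either a rule whose leading monomial is its expected term, a product of two symbols, or else a linear combination of multiplication rules.
\end{lemma}
\begin{proof}
Suppose both factors of the expected term are symbols. Then every other monomial in the entry has fewer symbols, or has the same shape and smaller indices. So we are in the first case.

By \eqref{eq:blocks}, a column of $z_{3r+1}$ labelled by $P$ consists of symbols if the level is even. A row labelled by $P$ consists of symbols if the level is odd. Lemma \ref{lem:leading}(1) therefore puts all entries of $[f_j]$ and $-[h_j]$ in the first case. It remains to consider $c_j$ and $e_j$ for $j=3r+1$.

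An entry of $[c_j]$ has the form $\sum_sz^j_{is}z^{j+3}_{i's}-\delta_{ii'}$, and its expected term has $s\in P$. This term is a product of symbols unless the factor of odd level has its row index in $W$. In that case only the $s\in W$ contribute to the sum. If the other row index is in $P$, the entry is zero. If it is in $W$, the entry is
\[
\sum_{s\in W}w^{(r)}_{is}w^{(r+1)}_{i's}-\delta_{ii'}.
\]
This expression has degree at most two in $\Bscr$ and vanishes in $A$, so it is a linear combination of multiplication rules. The argument for $e_j$ is the same, with rows and columns as well as odd and even exchanged.
\end{proof}

Our set of rules consists of the multiplication rules and the entries in the first case of Lemma \ref{lem:rules}. An ordered pair of levels belongs to at most one rising or falling map. Hence the leading monomials are distinct, by Lemma \ref{lem:leading}(1).

\begin{theorem}\label{thm:basis}
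The reduced monomials form a basis for $G$.
\end{theorem}
\begin{proof}
We verify the hypothesis of Theorem \ref{thm:diamond}. A leading monomial consists either of two elements of $\Bscr$ or of two symbols. Overlaps of the first kind resolve by the associativity of $A$. So let
\[
\nu=z^j_{is}\,z^{j'}_{i's'}\,z^{j''}_{i''s''}
\]
be an overlap of rules $\rho_1,\rho_2$, and write $\equiv$ for congruence modulo $\Fscr_{<\nu}$. We must show that
\begin{equation}\label{eq:goal}
\rho_1z^{j''}_{i''s''}\equiv z^j_{is}\rho_2.
\end{equation}
Lemma \ref{lem:rules} gives two facts about any rising or falling map $\phi$.
\begin{enumerate}
\item[(a)] All entries of $[\phi]$ are $\equiv0$, since $\nu$ contains three symbols.
\item[(b)] Consider an entry of $[\phi]\ot z_{j''}$ or $z_j\ot[\phi]$. Suppose that its expected term, including the extra factor, has levels $j,j',j''$. Suppose also that its row and column sequences are at most those of $\nu$, and not both equal to them. Then the entry is $\equiv0$.
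\end{enumerate}
In (b), if all three factors are symbols then their product is smaller than $\nu$. Otherwise the entry is a combination of multiples of rules whose leading monomials, with the multipliers included, contain at most two symbols.

\medskip\noindent\emph{Two rising maps.}
By Lemma \ref{lem:leading}(2) the maps are $f_j$ and $f_{j+2}$. By Lemma \ref{lem:compose}(3) we may put
\[
\tau=(f_j\ot1)c_{j+1}=(1\ot f_{j+2})c_j.
\]
The levels $j,\ldots,j+4$ lie in $J$, so (a) applies to $c_j$ and $c_{j+1}$. Computing $[\tau]$ in two ways with \eqref{eq:leibniz} gives
\begin{equation}\label{eq:cubic}
([f_j]\ot z_{j+4})c_{j+1}\equiv(z_j\ot[f_{j+2}])c_j.
\end{equation}
Consider row $(i,i',i'')$ of \eqref{eq:cubic}. Each side is a sum of entries as in (b), whose expected terms have distinct column sequences. On each side the largest of these sequences is the largest triple at which $\tau(1)$ is non-zero. This triple thus begins with a leading pair of $f_j$ and ends with one of $f_{j+2}$. By Lemma \ref{lem:leading}(2) it equals $(s,s',s'')$. By (b) all the other summands may be dropped, and what remains is \eqref{eq:goal}.

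\medskip\noindent\emph{Two falling maps.}
This is the reflection of the previous case, using the second identity in Lemma \ref{lem:compose}(3).

\medskip\noindent\emph{A rising and a falling map.}
Suppose that $\rho_1=[\phi]_{(i,i'),\ell}$ with $\phi$ rising, and that $\rho_2=-[\psi]_{\ell',(s',s'')}$ with $\psi$ falling. Put $\chi=(1\ot\psi)(\phi\ot1)$. By Lemma \ref{lem:compose}(1),(2), $\chi$ is an identity or a single rising or falling map. Its levels occur among those of $\phi$ and $\psi$, so they lie in $J$. Hence by (a) and \eqref{eq:leibniz},
\[
0\equiv[\chi]=(1\ot\psi)([\phi]\ot z_{j''})+(z_j\ot[\psi])(\phi\ot1).
\]
The entry in row $(i,\ell')$ and column $(\ell,s'')$ is
\[
\sum_{a,b}\psi_{\ell',(a,b)}\,[\phi]_{(i,a),\ell}\,z^{j''}_{bs''}
+\sum_{a,b}z^j_{ia}\,[\psi]_{\ell',(b,s'')}\,\phi_{(a,b),\ell}.
\]
The leading pair of row $\ell'$ of $\psi$ is $(i',i'')$, so by (b) the first sum is $\equiv\rho_1z^{j''}_{i''s''}$. The leading pair of column $\ell$ of $\phi$ is $(s,s')$, so the second sum is $\equiv-z^j_{is}\rho_2$. This gives \eqref{eq:goal}. If the falling map is on the left and the rising map on the right, the same computation applies to $\chi=(\psi\ot1)(1\ot\phi)$.
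\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:split}
The map $A\to G_\kappa(A,w)$ is injective, and its image is split.
\end{corollary}
\begin{proof}
The reduced monomials without symbols form the basis $\{1\}\cup\Bscr$ of $A$. Multiply any other reduced monomial on either side by an element of $\Bscr$. The result is brought into reduced form by at most one multiplication rule, applied at that end, and this leaves the symbols untouched. So the other reduced monomials span an $A$-bimodule complement.
\end{proof}

\begin{corollary}\label{cor:inj}
Let $A=\langle\text{letters}\mid\text{relations}\rangle$ and let $w$ be a term. If the antipode of $A$ is injective, then so is that of $G=G_0(A,w)$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:hopf}, $G$ is a Hopf algebra and $A\to G$ is a Hopf algebra morphism. The $z_j$ are multiplicative, so $S(z^j_{is})=z^{j+3}_{si}$. By \eqref{eq:blocks}, $S$ sends symbols to symbols.

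Let $Z$ be the span of the non-empty reduced monomials consisting of symbols only. On such monomials $S$ acts as the reflection of \S\ref{sec:leading}, which respects leading pairs. Hence $S$ maps this set of monomials injectively to itself.

Choose $\Bscr$ to be a basis of $A^+$. By Theorem \ref{thm:basis}, $G$ is the direct sum of $k$ and the alternating tensor products of $A^+$ and $Z$. The antipode reverses these products and is injective on each factor.
\end{proof}

We also need the following form of Takeuchi's example \cite{takeuchi,nichols}, which we recover from the same computation.

\begin{lemma}\label{lem:free}
Let $d\ge2$. The antipode of $F_d=\langle u\mid\ \rangle$ is injective, and $u^{\mathsf T}$ is not invertible over $F_d$.
\end{lemma}
\begin{proof}
Repeat the proof of Theorem \ref{thm:basis} with $A=k$, $J=3\ZZ_{\ge0}$ and an ordered index set of size $d$. Only the maps $c_j$ and $e_j$ occur, and we obtain a basis of $F_d$ consisting of reduced monomials. As above, $S$ maps this basis injectively to itself and raises the levels by $3$. So $S$ is injective, and its image contains no entry of $u$. If $u^{\mathsf T}v=1$ for some matrix $v$, then applying $S$ gives $S(v)^{\mathsf T}u^{-1}=1$. Thus $u=S(v)^{\mathsf T}$, a contradiction.
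\end{proof}

\section{From dilations to finite presentations}\label{sec:fp}

\subsection{The Hopf algebras $H_0$ and $H_1$}
Let $T=\langle u_1,\ldots,u_l\mid\Rscr\rangle$ be as in Lemma \ref{lem:pres}. Put $u=u_1\oplus\cdots\oplus u_l$ and let $d$ be its size. Choose $n\ge4$ such that
\[
N:=(n-1)(n-3)-(2d+10n+2)\ge0.
\]
Take new letters $x,y,p,q,t$ of sizes $n+1$, $n+1$, $2n$, $4n-2$, $1$. The term
\begin{equation}\label{eq:w}
w=u\oplus x\oplus y\oplus u^*\oplus x^{(\kappa+1)}\oplus y^{(\kappa+1)}\oplus p^*\oplus q^*\oplus1^{\oplus N}
\end{equation}
has size $(n-1)(n-3)$, and we index it by $W$. Consider the relation
\begin{equation}\label{eq:main}
g^{-1}(x^{(\kappa)}\ot y^{(\kappa)})g=\begin{pmatrix}p&*&*\\0&t^{-1}wt&*\\0&0&q\end{pmatrix}.
\end{equation}
It is of type (II), since $t^{-1}wt=t^*\ot w\ot t$. By Lemma \ref{lem:hopf} we obtain a Hopf algebra
\[
H_\kappa=\langle u_1,\ldots,u_l,x,y,p,q,t\mid\Rscr,\ \eqref{eq:main}\rangle.
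\]

\begin{proposition}\label{prop:fp}
The algebra $H_\kappa$ is finitely presented.
\end{proposition}
\begin{proof}
Let $B$ be the universal algebra with the same letters and relations, where we only require that $u_1,\ldots,u_l,p,q,t$ are invertible and that $x,y$ are $(\kappa+1)$-admissible. This suffices for the relations to make sense. It is expressed by finitely many equations \eqref{eq:dual}, so $B$ is finitely presented. To prove $B=H_\kappa$ we must show that the letters are admissible over $B$. For $t$ this is clear.

We show by induction on $r\ge1$ that the five matrices $u,x^{(\kappa)},y^{(\kappa)},p,q$ are $r$-admissible. For $r=1$ this holds by definition. Assume it holds for $r$. By Lemma \ref{lem:adm}(1), the left hand side of \eqref{eq:main} is $r$-admissible. Applying Lemma \ref{lem:adm}(2) twice, we find that $t^{-1}wt$ is $r$-admissible. Conjugation by $t$ is an automorphism of $B$, so $w$ is $r$-admissible, and hence so are its direct summands. These include the duals of our five matrices, which are therefore $(r+1)$-admissible.
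\end{proof}

\subsection{A tower of dilations}
To see that nothing collapses, we separate the conjugates of the letters by the powers of $t$. For each $i\in\ZZ$ take a copy of all the letters except $t$, and let $w_i$ be the corresponding copy of \eqref{eq:w}. Let $D_i$ be the relation \eqref{eq:dilation} for the $i$-th copies of $x,y,p,q$, with middle block $w_{i-1}$.

For an interval $L\subset\ZZ$ define a Hopf algebra $K_L$ as follows. Its letters are the copies with $i\in L$. Its relations are the copies of $\Rscr$ for $i\in L$, and the $D_i$ for which $i-1,i\in L$. Put $K=K_\ZZ$. The shift $i\mapsto i+1$ defines an automorphism $\sigma$ of $K$. Sending the $i$-th copy of a letter $v$ to $t^ivt^{-i}$ identifies $H_\kappa$ with a skew Laurent extension,
\begin{equation}\label{eq:laurent}
H_\kappa=K[t^{\pm1};\sigma],
\end{equation}
because both sides have the same universal property. In the same way, if $L$ has largest element $m$ then
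\begin{equation}\label{eq:step}
K_{L\cup\{m+1\}}=G_\kappa(K_L,w_m)\sqcup T.
\end{equation}
Here $L$ need not be bounded below. Note that $K_L\ne0$, since it has a counit.

\subsection{The main theorem and its consequences}

\begin{theorem}\label{thm:main}
Let $T$ be finitely presented up to the antipode. The Hopf algebras $H_0$ and $H_1$ are finitely presented and contain $T$ as a split Hopf subalgebra. Moreover
\begin{enumerate}
\item the antipode of $H_0$ is injective if that of $T$ is,
\item the antipode of $H_1$ is surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
Finite presentation is Proposition \ref{prop:fp}.

Write $K_m=K_{(-\infty,m]}$. Each factor of the coproduct \eqref{eq:step} is an algebra retract of it, by means of the counit of the other factor. Together with Corollary \ref{cor:split}, this shows that all maps in
\[
T\to K_0\to K_1\to K_2\to\cdots
\]
are split inclusions, where $T$ is the copy with $i=0$. The union of the $K_m$ is $K$. Composing the bimodule projections gives a $T$-bimodule projection $K\to T$. By \eqref{eq:laurent}, $K$ is split in $H_\kappa$. So the Hopf algebra morphism $T\to H_\kappa$ is a split inclusion.

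Now let $\kappa=0$ and assume that $T$ has injective antipode. If $L$ has one element then
\[
K_L=T\sqcup F_{n+1}\sqcup F_{n+1}\sqcup F_{2n}\sqcup F_{4n-2},
\]
which has injective antipode by Lemma \ref{lem:free} and \S\ref{sec:notation}. By \eqref{eq:step}, Corollary \ref{cor:inj} and induction, the same holds for every finite interval $L$. The Hopf algebra $K$ is the filtered colimit of these $K_L$. Filtered colimits are exact, so $K$ has injective antipode. Since $S(at^i)=t^{-i}S(a)$ for $a\in K$, (1) follows from \eqref{eq:laurent}.

Finally let $\kappa=1$. The image of the antipode is a subalgebra containing $t^{\pm1}$ and the entries of $v^{(r)}$, for every letter $v$ and every $r\ge1$. In particular it contains the entries of the left hand side of \eqref{eq:main}. Hence it contains those of $p$, $q$ and $w$, and so by \eqref{eq:w} those of $u$, $x$ and $y$. This accounts for all the generators of $H_1$ and proves (2).
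\end{proof}

\begin{corollary}\label{cor:antipode}
Take $T=F_2$. Then the antipode of $H_0$ is injective but not surjective, that of $H_1$ is surjective but not injective, and that of $H_0\ot H_1$ is neither. All three Hopf algebras are finitely presented.
\end{corollary}
\begin{proof}
Suppose that the antipode of $H_\kappa$ is bijective. Applying $S^{-1}$ to $uS(u)=S(u)u=1$ shows that $u^{\mathsf T}$ is invertible over $H_\kappa$. Since $F_2$ is split in $H_\kappa$, it is then invertible over $F_2$, contradicting Lemma \ref{lem:free}. The statements about $H_0$ and $H_1$ now follow from Theorem \ref{thm:main}, as $F_2$ has injective antipode. The tensor product $H_0\ot H_1$ is finitely presented, and its antipode is $S\ot S$.
\end{proof}

\begin{corollary}\label{cor:flat}
For $T=F_2$, the Hopf algebra $H_0$ is not faithfully flat, on either side, over its Hopf subalgebra $S^2(H_0)\cong H_0$.
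\end{corollary}
\begin{proof}
Put $H'=S^2(H_0)$. By Corollary \ref{cor:antipode} it is a proper Hopf subalgebra isomorphic to $H_0$. It contains the entries of $v^{(2)}$ for every letter $v$. An invertible matrix is determined by its dual, so two ring morphisms out of $H_0$ which agree on $H'$ are equal. Thus $H'\subset H_0$ is a ring epimorphism, and therefore
\[
H_0\ot_{H'}(H_0/H')=0=(H_0/H')\ot_{H'}H_0,
\]
although $H_0/H'\ne0$.
\end{proof}

\appendix
\section{An explicit presentation}\label{app}
For $T=F_2$ we may take $n=15$, so that $N=12$. The proof of Proposition \ref{prop:fp} gives the following presentation of $H_0$.

The generators are $t,t^{-1}$ and the entries of ten square matrices
\[
u,u^*\ (\text{size }2),\qquad x,x^*,y,y^*\ (\text{size }16),\qquad p,p^*\ (\text{size }30),\qquad q,q^*\ (\text{size }58).
\]
The relations are:
\begin{enumerate}
\item $tt^{-1}=t^{-1}t=1$;
\item the equations \eqref{eq:dual} for $u,x,y,p,q$;
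\item the $256\times256$ matrix $g^{-1}(x\ot y)g$ is upper block triangular with diagonal blocks
\[
p,\qquad t^{-1}\big(u\oplus x\oplus y\oplus u^*\oplus x^*\oplus y^*\oplus p^*\oplus q^*\oplus1^{\oplus12}\big)t,\qquad q.
\]
\end{enumerate}
The ten matrices are multiplicative and $t$ is grouplike. All relations have degree at most three. Since $g$ is unitriangular up to a permutation of its columns, their coefficients are integers which do not depend on $k$.

\end{document}
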